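\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\WWW}{\mathsf{W}}
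\newcommand{\ov}{\overline}
\newcommand{\lperp}[1]{{}^{\perp}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\mmax}{\mathsf{max}}

\begin{document}

\title[Monobricks via perpendicular classes]{Monobricks via perpendicular
classes, a short proof of the classification of torsion-free classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto proved that the torsion-free classes of a length abelian category
correspond bijectively to the cofinally closed monobricks. We give a short
proof. For any collection $\CC$ of objects, consider the objects which are
minimal, with respect to quotients, among those having a non-zero map to
$\CC$. Left exactness of $\Hom$ shows that they are the simple objects of the
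torsion-free class generated by $\CC$. The classification follows at once, and
so does the bijection between monobricks and left Schur subcategories. We also
prove the accompanying statements on wide subcategories, without assuming
Ringel's theorem on semibricks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Functorially finite torsion-free classes over a finite-dimensional algebra are
classified by $\tau$-tilting theory \cite{AIR}. Enomoto \cite{Eno} found a
classification which needs neither functorial finiteness nor an algebra. It
applies to every length abelian category $\cA$, and it records a torsion-free
class $\FF$ by its set $\simp\FF$ of simple objects (Definition
\ref{def:basic}). The purpose of this note is to give a short proof of it.

\begin{theoremi}[{\cite[Corollary 3.9, Theorem 3.15]{Eno}}]\label{thm:A}
The assignments $\FF\mapsto\simp\FF$ and $\MM\mapsto\Filt\MM$, where $\Filt$
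denotes extension closure, are mutually inverse bijections between the
torsion-free classes in $\cA$ and the sets $\MM$ of bricks with the following
two properties.
\begin{itemize}[leftmargin=4em]
\item[\upshape(MB)] All non-zero maps between members of $\MM$ are injections.
\item[\upshape(CC)] Each brick outside $\MM$ which embeds in a member of $\MM$
has a non-zero non-injective map to some member of $\MM$.
\end{itemize}
\end{theoremi}

A set of bricks with property (MB) is a \emph{monobrick}, and it is
\emph{cofinally closed} if (CC) holds too.

Here is the idea. For an \emph{arbitrary} collection $\CC$ of objects, let
$\lperp\CC$ be the class of objects with no non-zero map to a member of $\CC$,
and put
\[
\ov\CC:=\{\,N \mid N\notin\lperp\CC,\text{ and all proper quotients of $N$
lie in }\lperp\CC\,\}.
\]
Then (MB) reads $\MM\subset\ov\MM$ and (CC) reads $\ov\MM\subset\MM$. The point
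of this definition is that \emph{$\ov\CC$ depends only on $\lperp\CC$}. So it
does not change when $\CC$ is replaced by the smallest torsion-free class
$\FFF(\CC)$ containing it, and we obtain
\begin{equation}\label{eq:intro}
\ov\CC=\ov{\FFF(\CC)}=\simp\FFF(\CC)
\end{equation}
(Proposition \ref{prop:key}). Since a torsion-free class is the extension
closure of its simple objects, Theorem \ref{thm:A} follows in a few lines.

In \cite{Eno}, Theorem \ref{thm:A} is part of a larger correspondence, which
involves left Schur subcategories (Definition \ref{def:schur}) and wide
subcategories. We prove this as well.

\begin{theoremi}[{\cite[Theorems 2.11, 3.15]{Eno}}]\label{thm:B}
Left Schur subcategories of $\cA$ correspond bijectively to monobricks via
$\simp$ and $\Filt$. Torsion-free classes and wide subcategories are left
Schur, and they correspond to cofinally closed monobricks and to semibricks,
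respectively.
\end{theoremi}

The last theorem describes, in terms of monobricks, the torsion-free class
$\FFF(\EE)$ and the subcategory $\WWW(\EE)$ (Definition \ref{def:wide})
attached to a left Schur subcategory $\EE$.

\begin{theoremi}[{\cite[Theorems 3.15, 4.5]{Eno}}]\label{thm:C}
For a left Schur subcategory $\EE$ with monobrick $\MM=\simp\EE$, we have:
\begin{enumerate}
\item $\simp\FFF(\EE)=\ov\MM$, and this is the cofinal closure of $\MM$.
\item $\WWW(\EE)$ is wide, and $\simp\WWW(\EE)$ is the set $\mmax\MM$ of
members of $\MM$ which are maximal with respect to injections.
\end{enumerate}
\end{theoremi}

\medskip
\noindent{\bf Comparison to earlier work.}
The proofs of Theorem \ref{thm:A} known to us are the one in \cite{Eno} and
its extension to extriangulated length categories by Mei, Wang and Wei
\cite{MWW}, which follows the same route. We list what our argument removes
from that route and what it takes from the literature.

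\smallskip
(Steps removed)
\begin{itemize}
\item In \cite{Eno}, the bijection for left Schur subcategories is proved
first, by a lemma which carries the Schur property through extensions
\cite[Lemma 2.12]{Eno}. Here Theorem \ref{thm:A} needs neither of them, and
that bijection is a second consequence of \eqref{eq:intro}.
\item There, the cofinal closure is built as a union of cofinal extensions and
is then described elementwise \cite[Section 3.1]{Eno}. Here no such
construction is needed.
\item There, $\FFF(\CC)$ is described by filtrations, and this description is
used to compare its simple objects with the cofinal closure
\cite[Lemmas 3.11, 3.12, Proposition 3.13]{Eno}. Here only the minimality of
$\FFF(\CC)$ is used.
\end{itemize}

(Ideas borrowed)
\begin{itemize}
\item For a monobrick, the formula $\ov\MM=\simp\FFF(\MM)$ is
\cite[Corollary 3.9, Proposition 3.13]{Eno}. The kernel--image argument which
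ends our proof of \eqref{eq:intro} is that of
\cite[Propositions 2.4, 2.8]{Eno}.
\item Objects outside a torsion class whose proper quotients all lie in it
were studied by Barnard, Carroll and Zhu \cite[Section 2.2]{BCZ}. It is known
that they are the simple objects of the corresponding torsion-free class, and
Sentieri \cite[Section 2.1]{Sen} defines simple objects in this way. The
equality $\lperp\CC=\lperp\FFF(\CC)$ is basic in torsion theory \cite{Dic}.
Our contribution is to notice that, once $\ov\CC$ is defined for all
collections, these two remarks prove the classification.
\item The bijection between wide subcategories and semibricks is due to Ringel
\cite[1.2]{Rin}, and is quoted in \cite{Eno}. Section \ref{sec:wide} combines
the usual filtration argument for it with the proof of
\cite[Lemma 4.4]{Eno}, from which we also take a pushout. The only saving in
that section is that one lemma serves for both Ringel's theorem and Theorem
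\ref{thm:C}(2).
\end{itemize}
None of these results is assumed below.

\begin{org}
Section \ref{sec:torf} proves \eqref{eq:intro} and Theorem \ref{thm:A}.
Section \ref{sec:schur} treats left Schur subcategories and cofinal closures,
and Section \ref{sec:wide} treats wide subcategories. Together they give
Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:ex} contains an example.
\end{org}

\begin{conv}
The letter $\cA$ stands for a skeletally small abelian category whose objects
have finite length. Subcategories are full, closed under isomorphisms, and
contain $0$. Members of a collection of objects are taken up to isomorphism.
An \emph{injection} is a monomorphism, and a \emph{proper quotient} of $N$ is
an object $N/U$ with $U\neq0$. A \emph{brick} is an object whose endomorphism
ring is a division ring. By finite length, a non-zero object is a brick as
soon as its non-zero endomorphisms are injections.
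\end{conv}

\section{Bijection between torsion-free classes and cofinally closed
monobricks}\label{sec:torf}

We begin with the standard terminology.

\begin{definition}\label{def:basic}
Let $\CC$ be a collection of objects, and $\EE$ a subcategory closed under
extensions.
\begin{enumerate}
\item A \emph{torsion-free class} is a subcategory closed under subobjects and
extensions. We write $\FFF(\CC)$ for the intersection of all torsion-free
classes containing $\CC$.
\item $\Filt\CC$ is the smallest extension-closed subcategory containing
$\CC$. Its objects are those $X$ which have a chain
$0=X_0\subset\dots\subset X_n=X$, with $n\ge0$ and all $X_i/X_{i-1}$ in $\CC$.
\item A non-zero $N\in\EE$ is \emph{simple in $\EE$} if it is not the middle
term of a short exact sequence of non-zero objects of $\EE$. These objects
form the set $\simp\EE$.
\end{enumerate}
\end{definition}

A non-zero object of $\EE$ is either simple in $\EE$ or an extension of two
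shorter objects of $\EE$. Induction on length therefore gives
\begin{equation}\label{eq:filt}
\EE=\Filt(\simp\EE).
\end{equation}

\begin{definition}
For a collection $\CC$, let $\lperp\CC$ consist of the objects $X$ with
$\Hom(X,C)=0$ for all $C\in\CC$. Let $\ov\CC$ be the set of objects outside
$\lperp\CC$ whose proper quotients all lie in $\lperp\CC$.
\end{definition}

The next lemma relates this definition to the conditions in Theorem
\ref{thm:A}.

\begin{lemma}\label{lem:dict}
Let $\CC$ be a collection of objects, and $\MM$ a set of bricks.
\begin{enumerate}
\item An object $N$ lies in $\ov\CC$ if and only if
\begin{enumerate}[label={\upshape(\alph*)}]
\item $N$ is non-zero and embeds in a member of $\CC$, and
\item all non-zero maps from $N$ to members of $\CC$ are injections.
\end{enumerate}
\item $\ov\CC$ is a monobrick.
\item $\MM$ satisfies {\upshape(MB)} if and only if $\MM\subset\ov\MM$, and
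{\upshape(CC)} if and only if $\ov\MM\subset\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map out of $N$ is non-injective exactly when it factors through a proper
quotient of $N$. So (b) says that the proper quotients of $N$ lie in
$\lperp\CC$. Given (b), condition (a) says that $N\notin\lperp\CC$.

(2) Let $f\colon N\to N'$ be a non-zero map between members of $\ov\CC$. Its
composite with an embedding of $N'$ in a member of $\CC$ is non-zero, hence
injective by (b). So $f$ is injective. In particular, the members of $\ov\CC$
are bricks.

(3) Apply (1) with $\CC=\MM$. The members of $\MM$ satisfy (a), and (MB) says
that they satisfy (b). Condition (CC) says that no brick outside $\MM$
satisfies both (a) and (b). This means $\ov\MM\subset\MM$, because $\ov\MM$
consists of bricks.
\end{proof}

We come to the key formula.

\begin{proposition}\label{prop:key}
Every collection $\CC$ satisfies $\ov\CC=\ov{\FFF(\CC)}=\simp\FFF(\CC)$.
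\end{proposition}

\begin{proof}
Put $\FF=\FFF(\CC)$. For any object $X$, the objects $Y$ with $\Hom(X,Y)=0$
form a torsion-free class, since $\Hom(X,-)$ is left exact. If this class
contains $\CC$, then it contains $\FF$. Hence $\lperp\CC=\lperp\FF$, and so
$\ov\CC=\ov\FF$.

Now apply Lemma \ref{lem:dict}(1) to $\FF$. Condition (a) says that $N$ is a
non-zero object of $\FF$. For such an $N$, a non-zero non-injection
$f\colon N\to Y$ with $Y\in\FF$ gives an exact sequence
\[
0\to\Ker f\to N\to\im f\to0
\]
of non-zero objects of $\FF$. Conversely, the surjection in any short exact
sequence of non-zero objects is a non-zero non-injection. So (b) says that $N$
is simple in $\FF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:dict}(2) and (3), the sets of bricks satisfying (MB) and
(CC) are exactly the collections $\MM$ with $\ov\MM=\MM$.

Let $\FF$ be a torsion-free class and $\MM=\simp\FF$. Then $\FF=\Filt\MM$ by
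\eqref{eq:filt}. Hence $\FF=\FFF(\MM)$, and Proposition \ref{prop:key} gives
$\ov\MM=\simp\FF=\MM$.

Conversely, let $\ov\MM=\MM$. Then $\simp\FFF(\MM)=\MM$ by Proposition
\ref{prop:key}, and so $\FFF(\MM)=\Filt\MM$ by \eqref{eq:filt}. Thus
$\Filt\MM$ is a torsion-free class whose set of simple objects is $\MM$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:key} works in any abelian category. Finite
length enters Theorem \ref{thm:A} only through \eqref{eq:filt} and the
invertibility of injective endomorphisms. It cannot simply be dropped: in the
category of finitely generated abelian groups, the finite groups and the whole
category are two torsion-free classes with the same simple objects.
\end{remark}

\section{Left Schur subcategories and cofinal closures}\label{sec:schur}

This section derives from Proposition \ref{prop:key} those parts of Theorems
\ref{thm:B} and \ref{thm:C} which do not concern wide subcategories.

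\begin{definition}[{\cite[Definition 2.5]{Eno}}]\label{def:schur}
An extension-closed subcategory $\EE$ is \emph{left Schur} if all non-zero
maps $M\to X$ with $M\in\simp\EE$ and $X\in\EE$ are injections.
\end{definition}

\begin{theorem}\label{thm:schur}
The maps $\simp$ and $\Filt$ are mutually inverse bijections between left
Schur subcategories and monobricks. If $\EE$ corresponds to $\MM$, then
$\simp\FFF(\EE)=\ov\MM$.
\end{theorem}

\begin{proof}
If $\EE$ is left Schur, then $\simp\EE$ is a monobrick by definition, and
$\Filt(\simp\EE)=\EE$ by \eqref{eq:filt}.

Let $\MM$ be a monobrick, and put $\EE=\Filt\MM$ and $\FF=\FFF(\MM)$, so that
$\EE\subset\FF$. Lemma \ref{lem:dict}(3) and Proposition \ref{prop:key} give
\[
\MM\subset\ov\MM=\ov\FF=\simp\FF .
\]
So every $M\in\MM$ is simple in $\FF$, hence in $\EE$, and its non-zero maps
to objects of $\EE$ are injections. On the other hand, a non-zero $X\in\EE$
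has a subobject $M\in\MM$ with $X/M\in\EE$, and $X=M$ if $X$ is simple in
$\EE$. Thus $\simp\EE=\MM$, and $\EE$ is left Schur. Finally
$\FFF(\EE)=\FF$, so $\simp\FFF(\EE)=\ov\MM$.
\end{proof}

By Theorem \ref{thm:A}, torsion-free classes are therefore left Schur, and
they correspond to the monobricks satisfying (CC).

It remains to match our terminology with \cite[Definitions 3.2, 3.5]{Eno}.
There, a \emph{cofinal extension} of a monobrick $\MM$ is a monobrick
$\NN\supset\MM$ whose members all embed in members of $\MM$. The \emph{cofinal
closure} of $\MM$ is the union of its cofinal extensions, and $\MM$ is called
cofinally closed if it has no cofinal extension other than itself.

\begin{lemma}\label{lem:closure}
For a monobrick $\MM$, the set $\ov\MM$ is its largest cofinal extension.
Hence $\ov\MM$ is the cofinal closure of $\MM$, and $\MM$ is cofinally closed
in the sense of \cite{Eno} if and only if it satisfies {\upshape(CC)}.
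\end{lemma}

\begin{proof}
By Lemma \ref{lem:dict}, $\ov\MM$ is a cofinal extension of $\MM$. The members
of any cofinal extension satisfy (a) and (b) of that lemma for $\CC=\MM$, so
they lie in $\ov\MM$. The last claim follows from Lemma \ref{lem:dict}(3).
\end{proof}

Theorem \ref{thm:schur} and Lemma \ref{lem:closure} prove Theorem
\ref{thm:C}(1).

\section{Wide subcategories and maximal elements of monobricks}\label{sec:wide}

We now prove the remaining assertions. The operation $\WWW$ below goes back to
\cite{IT,MS}, and was extended to left Schur subcategories in
\cite[Definition 4.3]{Eno}.

\begin{definition}\label{def:wide}
\leavevmode
\begin{enumerate}
\item A subcategory is \emph{wide} if it is closed under kernels, cokernels
and extensions.
\item A \emph{semibrick} is a set of bricks between whose members all non-zero
maps are isomorphisms.
\item For a monobrick $\MM$, the set $\mmax\MM$ consists of those $S\in\MM$
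for which every injection from $S$ to a member of $\MM$ is an isomorphism.
\item For a left Schur subcategory $\EE$, the subcategory $\WWW(\EE)$ consists
of those $W\in\EE$ for which every map from $W$ to an object of $\EE$ has its
cokernel in $\EE$.
\end{enumerate}
\end{definition}

By (MB), every non-zero map from a member of $\mmax\MM$ to a member of $\MM$
is an isomorphism. Thus $\mmax\MM$ is a semibrick, and $\mmax\MM=\MM$ if $\MM$
is itself a semibrick.

\begin{lemma}\label{lem:kercok}
Let $\MM$ be a monobrick, and put $\EE=\Filt\MM$ and $\WW=\Filt(\mmax\MM)$.
Every map $f\colon W\to X$ with $W\in\WW$ and $X\in\EE$ satisfies
$\Ker f\in\WW$ and $\Coker f\in\EE$.
\end{lemma}

\begin{proof}
We use induction on the length of $W$, the case $W=0$ being trivial. Choose
$S\subset W$ with $S\in\mmax\MM$ and $W/S\in\WW$. We claim that $S\cap\Ker f$
is $0$ or $S$, and that $X/f(S)\in\EE$.

This is clear if $f(S)=0$. Otherwise, take a chain
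$0=X_0\subset\dots\subset X_n=X$ with factors in $\MM$, and the least $i$ with
$f(S)\subset X_i$. The induced map $S\to X_i/X_{i-1}$ is non-zero, hence an
isomorphism. So $S\cap\Ker f=0$ and $X_i=X_{i-1}\oplus f(S)$. Therefore
$X/f(S)$ has a subobject isomorphic to $X_{i-1}$ with quotient $X/X_i$, and it
lies in $\EE$. This proves the claim.

The induction hypothesis now applies to the induced map
$g\colon W/S\to X/f(S)$. We have
\[
\Coker g\cong\Coker f,\qquad
\Ker g=(S+\Ker f)/S\cong\Ker f/(S\cap\Ker f).
\]
Hence $\Coker f\in\EE$, and $\Ker f\in\WW$ because $\WW$ is closed under
extensions.
\end{proof}

\begin{theorem}\label{thm:wide}
\leavevmode
\begin{enumerate}
\item Wide subcategories are left Schur, and they correspond to semibricks
under Theorem \ref{thm:schur}.
\item If $\EE$ is left Schur and $\MM=\simp\EE$, then
$\WWW(\EE)=\Filt(\mmax\MM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
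(1) If $\MM$ is a semibrick, then $\mmax\MM=\MM$, so $\Filt\MM$ is wide by
Lemma \ref{lem:kercok}. Conversely, let $\WW$ be wide. A non-zero map between
simple objects of $\WW$ has its kernel, image and cokernel in $\WW$, so its
kernel and cokernel vanish. Thus $\simp\WW$ is a semibrick, and
$\WW=\Filt(\simp\WW)$ is left Schur by Theorem \ref{thm:schur}.

(2) Lemma \ref{lem:kercok} gives $\Filt(\mmax\MM)\subset\WWW(\EE)$. For the
other inclusion we use induction on the length of a non-zero
$W\in\WWW(\EE)$. Choose $S\subset W$ with $S\in\MM$ and $W/S\in\EE$. A map out
of $W/S$ has the same cokernel as its composite with $W\to W/S$. So $W/S$ lies
in $\WWW(\EE)$, hence in $\Filt(\mmax\MM)$, and it suffices to show that
$S\in\mmax\MM$.

Let $u\colon S\to M$ be an injection with $M\in\MM$, and let $v\colon W\to P$
be its pushout along $S\subset W$. The exact sequence
\[
0\to M\to P\to W/S\to0
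\]
shows that $P\in\EE$. Since $W\in\WWW(\EE)$, we get
$\Coker u\cong\Coker v\in\EE$. As $M$ is simple in $\EE$ and $S\ne0$, this
forces $\Coker u=0$.
\end{proof}

Part (1) completes the proof of Theorem \ref{thm:B}. Since $\mmax\MM$ is a
semibrick, parts (1) and (2) together give Theorem \ref{thm:C}(2).

\section{An example of computation}\label{sec:ex}

Formula \eqref{eq:intro} applies to any set of generators, which need not be a
monobrick.

\begin{example}
Consider the representations of the quiver $1\leftarrow2\leftarrow3$ over a
field. We denote an indecomposable by its composition factors, read from top
to socle, and take $\CC=\{2,\,21,\,321\}$. The surjection $21\to2$ shows that
$\CC$ is not a monobrick.

The indecomposables in $\lperp\CC$ are $3$ and $32$. Among the other four,
only $21$ has a proper quotient outside $\lperp\CC$. Since $\ov\CC$ consists
of bricks, we get
\[
\simp\FFF(\CC)=\ov\CC=\{1,\,2,\,321\}.
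\]
The only injection between distinct members of this set is $1\to321$. So
$\WWW(\FFF(\CC))=\Filt\{2,\,321\}$, in agreement with the tables in
\cite[Section 7]{Eno}.
\end{example}

\begin{thebibliography}{MWW}

\bibitem[AIR]{AIR}
T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), 415--452.

\bibitem[BCZ]{BCZ}
E. Barnard, A. T. Carroll, S. Zhu, \emph{Minimal inclusions of torsion
classes}, Algebr. Comb. 2 (2019), 879--901; arXiv:1710.08837.

\bibitem[Dic]{Dic}
S. E. Dickson, \emph{A torsion theory for Abelian categories},
Trans. Amer. Math. Soc. 121 (1966), 223--235.

\bibitem[Eno]{Eno}
H. Enomoto, \emph{Monobrick, a uniform approach to torsion-free classes and
wide subcategories}, Adv. Math. 393 (2021), 108113; arXiv:2005.01626.

\bibitem[IT]{IT}
C. Ingalls, H. Thomas, \emph{Noncrossing partitions and representations of
quivers}, Compos. Math. 145 (2009), 1533--1562.

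\bibitem[MS]{MS}
F. Marks, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide
subcategories and localisations}, Bull. Lond. Math. Soc. 49 (2017), 405--416.

\bibitem[MWW]{MWW}
Y. Mei, L. Wang, J. Wei, \emph{Monobricks in extriangulated length
categories}, arXiv:2512.11211.

\bibitem[Rin]{Rin}
C. M. Ringel, \emph{Representations of $K$-species and bimodules},
J. Algebra 41 (1976), 269--302.

\bibitem[Sen]{Sen}
F. Sentieri, \emph{Wide subcategories and brick-finiteness for length
categories}, arXiv:2607.15991.

\end{thebibliography}

\end{document}
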